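\documentclass[a4paper,11pt]{article}
\usepackage[top=3.0cm,bottom=3.0cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{claim}{Claim}[section]

\begin{document}

\title{Hadwiger's conjecture fails for minors of bounded degree:\\ a sharp threshold for graphs with independence number two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hadwiger's conjecture was disproved in 2026, which leaves the question of which $k$-vertex graphs are minors of every $k$-chromatic graph. In this paper, we prove that a graph $G$ with independence number two contains $H$ as a minor whenever $\chi(G)\geq\max\{|H|,\frac32|H|-\alpha(H)\}$, and that this bound is asymptotically sharp for every value of $\alpha(H)/|H|$, even when $H$ has bounded degree and large girth. In particular, Hadwiger's conjecture fails by a factor of $\frac32-\varepsilon$ for some minors of bounded degree, and for almost all minors of large average degree. It also remains false if $o(k^2)$ edges of $K_k$ may be omitted. For graphs of arbitrary independence number, we prove Seymour and Woodall's conjecture on $K_{s,t}$-minors with $|G|/\alpha(G)$ in place of $\chi(G)$, provided that $t\geq4s$.
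\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We write $|G|$, $\chi(G)$, $\alpha(G)$, $\omega(G)$ and $\Delta(G)$ for the order, chromatic number, independence number, clique number and maximum degree of $G$. We write $G\succeq_m H$ if $H$ is a minor of $G$, and $h(G)$ for the largest $k$ with $G\succeq_m K_k$. Let $K^s_{s,t}$ be the graph consisting of a clique of size $s$, an independent set of size $t$, and all edges between them.

Hadwiger \cite{HU} conjectured in 1943 that $h(G)\geq\chi(G)$ for every graph $G$. It is now known that $\chi(G)=O(h(G))$, by a theorem of Norin and Steiner (see Postle and Wood \cite{PW}). The conjecture itself was disproved by OpenAI \cite{O}, using graphs with independence number two. Ryan refined the construction and obtained the following.

\begin{theorem}[\cite{R}, building on \cite{O}]\label{ryan}
For every $\eta>0$ there is a non-null graph $F$ with $\alpha(F)=2$ and $h(F)\leq(\frac13+\eta)|F|$.
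\end{theorem}

In \cite[Section 1.1]{PW} this result is quoted in the form $\chi(F)\geq(\frac32-\eta)h(F)$. The form above follows from it by the inequality $3h(F)\geq4\chi(F)-|F|$ of B\"ohme, Kostochka and Thomason \cite{BKT}, which holds whenever $\alpha(F)=2$. Their inequality also gives $h(F)\geq\frac23\chi(F)$, so the factor $\frac32$ is optimal for such graphs.

Two relaxations of Hadwiger's conjecture are not decided by the statement of Theorem \ref{ryan}. The first allows a few edges of the clique to be missing. Norin and Seymour \cite{NS} proved that an $n$-vertex graph with independence number two has a minor on $\lceil n/2\rceil$ vertices with edge density at least $0.98688-o(1)$, and one may ask whether density $1-o(1)$ is possible. The second fixes a graph $H$ and asks whether every graph $G$ with $\chi(G)\geq|H|$ has an $H$-minor (see \cite{S}). This statement is known as the \emph{$H$-Hadwiger conjecture}. Woodall and Seymour independently proposed its bipartite case.

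\begin{conjecture}[\cite{W,S}]\label{ws}
For all positive integers $s,t$, every graph $G$ with $\chi(G)\geq s+t$ has a $K_{s,t}$-minor.
\end{conjecture}

Kostochka \cite{K} proved Conjecture \ref{ws} for $t>C(s\log s)^3$, where $C$ is a constant. Chen and Deng proved it for graphs with independence number two, in a stronger form.

\begin{theorem}[\cite{CD}]\label{cd}
If $\alpha(G)\leq2$ and $\ell$ is a positive integer with $2\ell\leq\chi(G)$, then $G\succeq_m K^{\ell}_{\ell,\chi(G)-\ell}$.
\end{theorem}

For a non-null graph $H$, let $f(H)$ be the least integer $k$ such that every graph $G$ with $\alpha(G)\leq2$ and $\chi(G)\geq k$ has an $H$-minor. Complete graphs show that $f(H)\geq|H|$, and the $H$-Hadwiger conjecture is false whenever this inequality is strict. Theorem \ref{cd} says that $f(H)=|H|$ if $\alpha(H)\geq|H|/2$. Theorem \ref{ryan} says that $f(K_p)$ can be close to $\frac32p$.

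In this paper, we determine the whole range between these two results. We first give an upper bound.

\begin{theorem}\label{upper}
If $\alpha(G)\leq2$ and $\chi(G)\geq\max\{|H|,\frac32|H|-\alpha(H)\}$, then $G\succeq_m H$.
\end{theorem}

Our main result is that this bound is asymptotically attained by graphs that have bounded degree and are locally trees.

\begin{theorem}\label{sharp}
For all $\beta\in[0,\frac12)$ and $\varepsilon>0$ there is an integer $D$ with the following property. For every $g$ and all sufficiently large $p$, there is a $p$-vertex graph $H$ with $\Delta(H)\leq D$, with no cycle of length at most $g$, and with
\[
\alpha(H)\geq\beta p\qquad\text{and}\qquad f(H)>\left(\tfrac32-\beta-\varepsilon\right)p .
\]
\end{theorem}

So the ratio $\frac12$ in Theorem \ref{cd} is the exact threshold, and sparse minors can be almost as hard to force as complete ones. Theorem \ref{sharp} comes from a statement about all minors of a single graph. Say that a graph is \emph{$b$-joined} if there is an edge between every two disjoint sets of at least $b$ vertices each.

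\begin{theorem}\label{host}
For every $\varepsilon>0$ there is $\delta>0$ such that, for all sufficiently large $k$, some graph $G$ with $\alpha(G)\leq2$ and $\chi(G)=k$ has the following property. If $H$ is a minor of $G$ and $J$ is a $\delta k$-joined subgraph of $H$, then
\[
|H|+2|J|\leq(2+\varepsilon)k .
\]
\end{theorem}

\begin{corollary}\label{cor}
For every $\varepsilon>0$ there are $\delta>0$ and integers $d,r$ such that the following hold.
\begin{enumerate}
\item[\rm(1)] For all large $k$, there is a graph $G$ with $\alpha(G)\leq2$ and $\chi(G)=k$ such that every minor of $G$ with at least $(\frac23+\varepsilon)k$ vertices has at least $\delta^2k^2$ non-edges.
\item[\rm(2)] If $H$ is chosen uniformly among the graphs on $p$ labelled vertices with $m=m(p)\geq dp$ edges, then $f(H)>(\frac32-\varepsilon)p$ with probability tending to $1$ as $p\to\infty$.
\item[\rm(3)] If $H$ is a large complete $r$-partite graph with parts of equal size, then $f(H)>(\frac32-\varepsilon)|H|$.
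\end{enumerate}
Moreover, $f(K^s_{s,t})=(1+o(1))\max\{s+t,\frac{3s+t}2\}$ as $s+t\to\infty$.
\end{corollary}

By (1), the density in the theorem of Norin and Seymour cannot be raised to $1-o(1)$. By (3), the analogue of Conjecture \ref{ws} for complete $r$-partite graphs is false for some fixed $r$.

Our last result has no restriction on the independence number. For $\alpha(G)=2$, the core of \cite{CD} is a version of Theorem \ref{cd} with $\lceil|G|/2\rceil$ in place of $\chi(G)$. We extend this version to all graphs when $\ell$ is at most a fifth of $\lceil|G|/\alpha(G)\rceil$.

\begin{theorem}\label{hall}
Let $s,t$ be positive integers with $t\geq4s$. If $|G|>(s+t-1)\alpha(G)$, then $G\succeq_m K^s_{s,t}$.
\end{theorem}

Disjoint copies of $K_{s+t-1}$ show that the bound is exact.

We do not settle Conjecture \ref{ws} in general. Theorem \ref{hall} concerns $|G|/\alpha(G)$ rather than $\chi(G)$, and it leaves out the balanced case. Our negative results use Theorem \ref{ryan} as a black box, and they give no new proof that Hadwiger's conjecture is false.

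\section{Proof of Theorems \ref{sharp} and \ref{host}}

Two vertex sets \emph{touch} if they intersect or there is an edge between them. A set is \emph{connected} if it is nonempty and induces a connected subgraph. A set is \emph{dominating} if every vertex outside it has a neighbour in it. A \emph{seagull} is an induced path on three vertices. We use two simple facts about graphs with independence number at most two: every seagull is dominating, and a graph with no seagull is a disjoint union of at most two cliques.

The graph in Theorem \ref{host} is obtained by replacing the vertices of a graph from Theorem \ref{ryan} with large cliques. Such blow-ups were studied by Fox \cite{F} in connection with the fractional Hadwiger number. Counting branch sets by their size is a standard device for independence number two; see \cite{PST,C}. The additional point here is that the small branch sets of a blow-up have only boundedly many types. A constant amount of expansion in a minor then forces the common types to touch pairwise.

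\begin{lemma}\label{cover}
Let $F$ be an $N$-vertex graph with $\alpha(F)\leq2$ and $h(F)\leq(\frac13+\eta)N$. Let $\mathcal A$ be a family of pairwise touching connected sets of $F$, each of size at most two. Then some set of at most $18\eta N$ vertices meets every member of $\mathcal A$.
\end{lemma}

\begin{proof}
Set $\omega:=\omega(F)$. We first recall the argument for the known bound $h(F)\geq(N+\omega)/3$. Let $K$ be a maximum clique. Take a maximal family of disjoint seagulls in $F-K$, say $a$ of them, and let $R$ be the set of vertices of $F-K$ that they miss. Then $F[R]$ is a disjoint union of at most two cliques. If there are two, then each vertex of $K$ is adjacent to all of one of them, since $\alpha(F)\leq2$. In every case $K\cup R$ is a union of two cliques, so $N-3a\leq2\omega$. Hence
\[
h(F)\geq a+\omega\geq\frac{N+\omega}3,
\]
and therefore $\omega\leq3\eta N$.

Let $\mathcal B$ be a maximal subfamily of pairwise disjoint members of $\mathcal A$. Set $b:=|\mathcal B|$ and let $Z$ be the union of its members. Then $Z$ meets every member of $\mathcal A$, and $|Z|\leq2b$. A maximal family of disjoint seagulls in $F-Z$ misses at most $2\omega$ vertices of $F-Z$. These seagulls and the members of $\mathcal B$ are the branch sets of a complete minor, so
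\[
h(F)\geq b+\frac{N-2b-2\omega}3 .
\]
Thus $b\leq3h(F)-N+2\omega\leq9\eta N$, and $|Z|\leq18\eta N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{host}]
Set $\eta:=\min\{\varepsilon,1\}/111$ and let $F$ be given by Theorem \ref{ryan}. Set $N:=|F|$ and $\delta:=\eta/N^2$. Let $k\geq N/\eta$, and set $m:=\lceil2k/N\rceil$.

Define a graph $G_0$ on $V(F)\times\{1,\dots,m\}$ by making distinct vertices $(x,i)$ and $(y,j)$ adjacent when $x=y$ or $xy\in E(F)$. Then $\alpha(G_0)=2$, and $n:=|G_0|$ satisfies
\[
2k\leq n\leq(2+\eta)k\leq3k .
\]
In particular $\chi(G_0)\geq k$. Let $G$ be an induced subgraph of $G_0$ with $\chi(G)=k$.

Let $H$ be a minor of $G$ with branch sets $(X_v:v\in V(H))$, and let $J$ be a $\delta k$-joined subgraph of $H$. Call $v\in V(J)$ \emph{small} if $|X_v|\leq2$. The \emph{type} of a small vertex $v$ is the projection of $X_v$ to $V(F)$. It is a connected set of $F$ of size at most two, so there are at most $N^2$ types. Call a type \emph{common} if at least $\delta k$ small vertices have it.

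\begin{claim}\label{touch}
Every two common types touch in $F$.
\end{claim}

\begin{proof}
Suppose that the common types $T$ and $T'$ do not touch. Let $U$ and $U'$ be the sets of small vertices of these types. They are disjoint, and each has size at least $\delta k$. For $u\in U$ and $u'\in U'$, there is no edge of $G_0$ between $X_u$ and $X_{u'}$. So $J$ has no edge between $U$ and $U'$, which is a contradiction.
\end{proof}

By Claim \ref{touch} and Lemma \ref{cover}, there is a set $Z\subseteq V(F)$ with $|Z|\leq18\eta N$ that meets every common type. The branch set of a small vertex of common type meets $Z\times\{1,\dots,m\}$. Since branch sets are disjoint, there are at most $18\eta n$ such vertices. At most $N^2\delta k=\eta k$ small vertices have a type that is not common.

Every other vertex of $J$ has a branch set of size at least three, and every vertex of $H$ has a nonempty branch set. Therefore
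\[
n\geq|H|+2\bigl(|J|-18\eta n-\eta k\bigr).
\]
It follows that $|H|+2|J|\leq n+36\eta n+2\eta k\leq(2+111\eta)k\leq(2+\varepsilon)k$.
\end{proof}

We also need sparse joined graphs. They come from the usual deletion argument.

\begin{lemma}\label{expander}
For every $\gamma>0$ there is an integer $D$ such that, for every $g$ and all sufficiently large $r$, some $r$-vertex graph with maximum degree at most $D$ and no cycle of length at most $g$ is $\gamma r$-joined.
\end{lemma}

\begin{proof}
Choose an integer $d\geq8/\gamma^2$ with $e^{-d/3}\leq\gamma/16$, and set $D:=2d$. Consider the random graph on $r$ vertices with edge probability $d/r$. The probability that it is not $\frac12\gamma r$-joined is at most $3^r\exp(-d\gamma^2r/4)$, which tends to $0$.

Call a vertex \emph{bad} if it has degree greater than $2d$ or lies on a cycle of length at most $g$. By Chernoff's inequality, the expected number of bad vertices is at most $re^{-d/3}+\sum_{i\leq g}d^i$. This is at most $\gamma r/8$ for large $r$. By Markov's inequality, with probability at least $\frac34$ there are at most $\gamma r/2$ bad vertices.

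Fix an outcome with both properties, and delete all edges incident with bad vertices. Every set of at least $\gamma r$ vertices contains at least $\gamma r/2$ vertices that are not bad. So the resulting graph is $\gamma r$-joined.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We may assume that $\varepsilon<\frac12$. Let $\delta$ be given by Theorem \ref{host}, and let $D$ be given by Lemma \ref{expander} for $\gamma:=\delta/2$. For large $p$, set
\[
r:=\lfloor(1-\beta)p\rfloor,\qquad k:=\left\lceil\left(\tfrac32-\beta-\varepsilon\right)p\right\rceil .
\]
Let $J$ be an $r$-vertex graph from Lemma \ref{expander}, and let $H$ be obtained from $J$ by adding $p-r$ isolated vertices. Then $H$ has the required degree and girth, and $\alpha(H)\geq\beta p$. Since $k\geq p/2$, we have $\delta k\geq\gamma r$, so $J$ is $\delta k$-joined. For large $p$,
\[
(2+\varepsilon)k\leq\left(3-2\beta-\tfrac\varepsilon2\right)p+3<(3-2\beta)p-2\leq|H|+2|J| .
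\]
So the $k$-chromatic graph from Theorem \ref{host} has no $H$-minor, and $f(H)>k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We may assume that $\varepsilon<\frac12$. Let $\delta$ be given by Theorem \ref{host}. Taking $J=H$ in that theorem shows that a minor with at least $(\frac23+\varepsilon)k$ vertices is not $\delta k$-joined. This proves (1).

For large $p$, the integer $k:=\lceil(\frac32-\varepsilon)p\rceil$ satisfies $k\geq p$ and $(2+\varepsilon)k<3p$. Hence every $\delta p$-joined graph $H$ on $p$ vertices has $f(H)>k$.

In (2), the probability that $H$ is not $\delta p$-joined is at most $3^p(1-2\delta^2)^m$. This tends to $0$ if $d\geq1/\delta^2$.

In (3), two disjoint nonempty sets with no edge between them lie in the same part. So $H$ is $\delta|H|$-joined if $r>1/\delta$.

For the last assertion, the upper bound follows from Theorem \ref{upper}, which is proved in the next section. We have $f(K^s_{s,t})\geq s+t$ trivially. Finally, apply Theorem \ref{host} with $H=K^s_{s,t}$ and $J=K_s$. It gives $f(K^s_{s,t})>k$ for every sufficiently large $k$ with $(2+\varepsilon)k<3s+t$, and $\varepsilon$ is arbitrary.
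\end{proof}

\section{Proof of Theorem \ref{upper}}

This section adapts the method of Chen and Deng \cite{CD} to the case $s>t$. The treatment of joins and the final exchange of seagulls follow their arguments.

Let $C$ be a nonempty clique of $G$. Its \emph{capacity} is the sum over $v\in V(G)-C$ of $1$ if $v$ has both a neighbour and a non-neighbour in $C$, and of $\frac12$ otherwise. A \emph{five-wheel} is a cycle of length five together with one vertex adjacent to all of it. We use the following results.

\begin{theorem}[\cite{B,CS}]\label{large}
Let $G$ be an $n$-vertex graph with $\alpha(G)\leq2$ and $n$ odd. If $G$ is not $\frac{n+1}2$-connected, or if $\omega(G)\geq\frac{n+3}4$, then $h(G)\geq\frac{n+1}2$.
\end{theorem}

\begin{theorem}[\cite{CS}]\label{seagulls}
Let $G$ be a graph with $\alpha(G)\leq2$ that is not a five-wheel, and let $\ell$ be a positive integer. Suppose that $|G|\geq3\ell$, that $G$ is $\ell$-connected, that every nonempty clique has capacity at least $\ell$, and that the complement of $G$ has a matching of size $\ell$. Then $G$ has $\ell$ disjoint seagulls.
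\end{theorem}

A graph $G$ is \emph{$k$-vertex-critical} if $\chi(G)=k$ and $\chi(G-v)<k$ for every vertex $v$.

\begin{theorem}[\cite{St}]\label{stehlik}
If $G$ is $k$-vertex-critical and its complement is connected, then for every vertex $v$, the graph $G-v$ has a $(k-1)$-colouring with at least two vertices in each colour class.
\end{theorem}

\begin{lemma}\label{pack}
Let $\ell\geq1$, and let $G$ be an $\ell$-connected graph of odd order $n$ with $\alpha(G)\leq2$. If $n\geq3\ell$ and $n-\omega(G)\geq2\ell$, then $G$ has $\ell$ disjoint seagulls.
\end{lemma}

\begin{proof}
Since $n$ is odd, $G$ is not a five-wheel. Every nonempty clique has capacity at least $(n-\omega(G))/2\geq\ell$. The vertices missed by a maximal matching of the complement form a clique of $G$, so such a matching has at least $(n-\omega(G))/2\geq\ell$ edges. Now apply Theorem \ref{seagulls}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
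A non-null graph $H$ is a subgraph of $K^s_{s,t}$, where $t=\alpha(H)$ and $s=|H|-t$. So it suffices to prove that $G\succeq_m K^s_{s,t}$ whenever $\alpha(G)\leq2$, $s\geq0$, $t\geq1$, and
\begin{equation}\label{hyp}
\chi(G)\geq s+t,\qquad 2\chi(G)\geq3s+t .
\end{equation}
Choose a counterexample $(G,s,t)$ with $n:=|G|$ minimum, and set $k:=\chi(G)$. Then $G$ is $k$-vertex-critical and has no $K_k$-minor. The case $s=0$ is trivial, and Theorem \ref{cd} covers $1\leq s\leq t$. Hence $s>t\geq1$.

\begin{claim}\label{anti}
The complement of $G$ is connected.
\end{claim}

\begin{proof}
Suppose that $V(G)$ has a partition into nonempty sets $V_1,V_2$ with all edges between them present.

If one of these sets is a clique, then some vertex $v$ is adjacent to all others. The triple $(G-v,s-1,t)$ satisfies \eqref{hyp}, so $G-v\succeq_m K^{s-1}_{s-1,t}$. Adding $v$ as a branch set gives a contradiction.

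Otherwise, choose nonadjacent vertices $u_i,v_i\in V_i$ for $i=1,2$, and let $G'$ be obtained by deleting these four vertices. Then $\chi(G')\geq k-2$, so $(G',s-2,t)$ satisfies \eqref{hyp} and $G'\succeq_m K^{s-2}_{s-2,t}$. The sets $\{u_1,u_2\}$ and $\{v_1,v_2\}$ are connected and dominating in $G$. Adding them as branch sets gives a contradiction.
\end{proof}

By Claim \ref{anti} and Theorem \ref{stehlik}, and since $\alpha(G)\leq2$, we have $n=2k-1$. By Theorem \ref{large}, $G$ is $k$-connected and $\omega(G)<\frac{k+1}2$. So $\omega(G)\leq k/2$.

\begin{claim}\label{equal}
$2k=3s+t$.
\end{claim}

\begin{proof}
Otherwise $2k\geq3s+t+1$. Then $n\geq3s+t$, and
\[
n-\omega(G)\geq\tfrac32k-1\geq\tfrac34(3s+2)-1\geq2s .
\]
By Lemma \ref{pack}, $G$ has $s$ disjoint seagulls. They are dominating and miss at least $t$ vertices, so $G\succeq_m K^s_{s,t}$, a contradiction.
\end{proof}

Since $t<s$, Claim \ref{equal} gives $\omega(G)\leq(3s+t)/4<s$. Fix an edge $uv$, and let $M$ be the set of vertices outside $\{u,v\}$ that are adjacent to neither $u$ nor $v$. Then $M$ is a clique, so $|M|\leq s-1$.

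The graph $G':=G-\{u,v\}$ has odd order $3(s-1)+t$. It is $(s-1)$-connected because $k-2\geq s-1$, and $|G'|-\omega(G')\geq2(s-1)$. By Lemma \ref{pack}, $G'$ has $s-1$ disjoint seagulls. Choose them so that the set $B$ of the $t$ remaining vertices of $G'$ has as few vertices in $M$ as possible.

Suppose that $b\in B\cap M$. The seagulls contain at most $s-2$ vertices of $M$, so one of them, say $a_1a_2a_3$, is disjoint from $M$. Since $\alpha(G)\leq2$, we may assume that $ba_1\in E(G)$. We replace this seagull as follows.
\begin{itemize}
\item If $ba_3\in E(G)$, use $a_1ba_3$.
\item If $ba_3\notin E(G)$ and $ba_2\in E(G)$, use $ba_2a_3$.
\item If $ba_3,ba_2\notin E(G)$, use $ba_1a_2$.
\end{itemize}
Each replacement is a seagull and decreases $|B\cap M|$, a contradiction.

Hence $B\cap M=\emptyset$. The $s-1$ seagulls, the set $\{u,v\}$ and the $t$ vertices of $B$ are the branch sets of a $K^s_{s,t}$-minor. This final contradiction proves the theorem.
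\end{proof}

\section{Proof of Theorem \ref{hall}}

We use the following lemma of Duchet and Meyniel.

\begin{lemma}[\cite{DM}]\label{dm}
Every connected graph $G$ has a connected dominating set of size at most $2\alpha(G)-1$.
\end{lemma}

Deleting such sets repeatedly proves the theorem unless two large cliques are left over. We exclude this by making a small separator complete through contractions, as in the classical connectivity arguments for contraction-critical graphs.

\begin{proof}[Proof of Theorem \ref{hall}]
Let $G$ be a counterexample with $n:=|G|$ minimum. Set $\alpha:=\alpha(G)$ and $q:=s+t-1$, so that $n>q\alpha$. By minimality,
\begin{equation}\label{minimal}
|G'|\leq q\,\alpha(G')\quad\text{for every minor $G'$ of $G$ with $|G'|<n$.}
\end{equation}
Call a clique \emph{large} if it has at least $t-s$ vertices.

\begin{claim}\label{two}
$G$ does not have two disjoint large cliques.
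\end{claim}

\begin{proof}
Suppose that $K$ and $K'$ are disjoint large cliques. Let $\mathcal P$ be a maximum family of disjoint paths from $K$ to $K'$, each meeting $K\cup K'$ only in its ends.

Suppose first that $|\mathcal P|\geq s$, and take $s$ of the paths. They touch pairwise, and every vertex of $K\cup K'$ outside them has a neighbour on each of them. There are at least $2(t-2s)\geq t$ such vertices. So $G\succeq_m K^s_{s,t}$, a contradiction.

Hence $|\mathcal P|<s$. By Menger's theorem, there is a set $S$ that consists of one vertex from each member of $\mathcal P$ and meets every path from $K$ to $K'$. Let $A$ be the union of the vertex sets of the components of $G-S$ that meet $K$, and set $B:=V(G)-(A\cup S)$. Then $K-S\subseteq A$ and $K'-S\subseteq B$. Both $A$ and $B$ are nonempty, since $|S|<t-s$.

If $\alpha(G-S)<\alpha$, then \eqref{minimal} gives $n\leq q(\alpha-1)+|S|\leq q\alpha$, which is false. As there is no edge between $A$ and $B$, it follows that
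\[
\alpha(G[A])+\alpha(G[B])=\alpha .
\]
Every $v\in S$ satisfies $\alpha(G[A\cup\{v\}])=\alpha(G[A])$ or $\alpha(G[B\cup\{v\}])=\alpha(G[B])$. Indeed, otherwise maximum independent sets of $G[A\cup\{v\}]$ and $G[B\cup\{v\}]$ both contain $v$, and their union is an independent set of size $\alpha+1$. Partition $S$ into $S_A$ and $S_B$ so that the first equality holds for $v\in S_A$ and the second holds for $v\in S_B$.

Let $G_A$ be obtained from $G[A\cup S_A]$ by making $S_A$ a clique, and define $G_B$ similarly. For $v\in S_A$, consider the part of its path in $\mathcal P$ that runs from $v$ to $K'$. These subpaths are disjoint, lie in $B\cup S_A$, and have pairwise adjacent ends in $K'$. Contracting them shows that $G_A$ is a minor of $G$. Symmetrically, so is $G_B$.

An independent set of $G_A$ has at most one vertex in $S_A$, so $\alpha(G_A)=\alpha(G[A])$. Likewise $\alpha(G_B)=\alpha(G[B])$. Both graphs have fewer than $n$ vertices, so \eqref{minimal} gives
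\[
n=|G_A|+|G_B|\leq q\bigl(\alpha(G[A])+\alpha(G[B])\bigr)=q\alpha,
\]
a contradiction.
\end{proof}

Set $G_0:=G$. For $1\leq i\leq s$, obtain $G_i$ from $G_{i-1}$ by deleting from each component a connected dominating set given by Lemma \ref{dm}. The independence number is additive over components, so each round deletes at most $2\alpha-1$ vertices. Thus
\begin{equation}\label{count}
n\leq s(2\alpha-1)+|G_s| .
\end{equation}

Let $C$ be a component of $G_s$. It lies in a nested sequence of components of $G_0,\dots,G_{s-1}$. The $s$ sets deleted from these components touch pairwise, and each vertex of $C$ has a neighbour in all of them. Since $G$ has no $K^s_{s,t}$-minor, $|C|\leq t-1$.

If $\alpha(C)\geq2$, then $|C|\leq t-1\leq(t-s-1)\alpha(C)$, because $t\geq2s+1$. If $V(C)$ is a clique that is not large, then again $|C|\leq(t-s-1)\alpha(C)$. By Claim \ref{two}, at most one component is a large clique, and such a component has at most $(t-s-1)+s$ vertices. Summing over the components gives
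\[
|G_s|\leq(t-s-1)\alpha+s .
\]
With \eqref{count}, this yields $n\leq(s+t-1)\alpha$, a contradiction.
\end{proof}

Steiner \cite{Ste} conjectured that $\chi(G)\leq\lceil\frac32h(G)\rceil$ for every graph $G$. Theorem \ref{upper} without the hypothesis $\alpha(G)\leq2$ would imply both this conjecture and Conjecture \ref{ws}. By Theorem \ref{sharp}, such an extension would be asymptotically best possible for every value of $\alpha(H)/|H|$. We do not know whether it holds, nor whether one can take $r=3$ in Corollary \ref{cor}(3) for some $\varepsilon<\frac12$.

\end{document}
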